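# Gevrey regularity for a fractional kinetic operator from one weighted estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Xu state that $\partial_t+v\cdot\nabla_x+a(t,x,v)(-\widetilde\Delta_v)^\sigma$ is Gevrey hypoelliptic. We show that this statement is false without a condition at large velocities. Under either of two such conditions we give a short, self-contained proof, for all $0<\sigma<1$ and with a better Gevrey index. The proof passes directly from distributions to Gevrey functions by applying one energy estimate once.

## 1. Introduction

Write $y=(t,x)\in\mathbb R^{1+n}$, $v\in\mathbb R^n$ and $d=2n+1$. The dual variable is $\zeta=(\tau,\xi,\eta)$. For $0<\sigma<1$ let
$$P=X+aA,\qquad X=\partial_t+v\cdot\nabla_x,\qquad A=p(D_v),\qquad p(\eta)=\big(|\eta|^\sigma\omega(\eta)+|\eta|(1-\omega(\eta))\big)^2 .$$
Here $\omega$ is smooth, $0\le\omega\le1$, $\omega=0$ for $|\eta|\le1$, and $\omega=1$ for $|\eta|\ge2$. A function $g$ belongs to $G^s(\Omega)$ if on each compact subset of $\Omega$ it satisfies $|\partial^\alpha g|\le C^{|\alpha|+1}|\alpha|!^s$ for some $C$ and all $\alpha$.

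The main theorem of Chen, Li and Xu [7, Theorem 1.1] is the following statement.

> $(\ast)$ Let $\delta=\max\{\frac\sigma4,\frac\sigma2-\frac16\}$, $s\ge2/\delta$ and $0<a\in G^s(\mathbb R^d)$. If $Pu\in G^s(\mathbb R^d)$, then $u\in G^s(\mathbb R^d)$.

### Previous results

Morimoto and Xu [11] proved $C^\infty$ regularity for $\sigma>1/3$. The argument for $(\ast)$ in [7] builds on their work and has four stages:

1. a subelliptic estimate with gain $\delta$;
2. $C^\infty$ regularity;
3. commutator estimates for $A^{1/2}$ with a nested family of cutoffs;
4. a double induction on the number of derivatives and on a fractional Sobolev index.

Lerner, Morimoto and Pravda-Starov [9] obtained the optimal gain $2\sigma/(2\sigma+1)$. They deduced that $u\in H^{-r}(\mathbb R^d)$ and $Pu\in H^\infty(\mathbb R^d)$ imply $u\in C^\infty$, provided $a\in C_b^\infty$ and $\inf a>0$. Alexandre [3] gave a simple proof of estimates with this gain, based on Bouchut's work [4]. These papers concern stages 1 and 2. We know of no simpler treatment of the Gevrey stages for $P$.

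The index $1+\frac1{2\sigma}$ that appears below is known for Gevrey smoothing in $(x,v)$ in the global Cauchy problem for the Boltzmann equation [6].

### Results

Since $A$ is nonlocal, $Pu$ is not defined for every distribution. Let $Y\subset\mathbb R^{1+n}$ be open and put $\Omega=Y\times\mathbb R^n$. Call $u\in\mathcal D'(\Omega)$ *tempered in $v$* if $\phi(y)u\in\mathcal S'(\mathbb R^d)$ for all $\phi\in C_c^\infty(Y)$. Then $Pu$ is defined.

**As written, $(\ast)$ is false**, even for $a=1$ and smooth $u$ that are Schwartz in $v$ (Section 2). We therefore cannot prove it verbatim, and prove the following corrected form.

**Theorem 1.** *Let $0<\sigma<1$, $s\ge s_0:=1+\frac1{2\sigma}$ and $0<a\in G^s(\Omega)$. Let $u$ be tempered in $v$, with $f=Pu\in G^s(\Omega)$. Then $u\in G^s(\Omega)$ in each of the following cases.*

**(I)** *For each compact $K\subset Y$, the set $\operatorname{supp}u\cap(K\times\mathbb R^n)$ is compact.*

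**(II)** *For some $\kappa>1$ we have $\omega\in G^\kappa$ and $s\ge\kappa+(\kappa+1)s_0$. Moreover, for each compact $K\subset Y$ there is $C$ such that, on $K\times\mathbb R^n$ and for all $\alpha$,*
$$a\ge C^{-1},\qquad |\partial^\alpha a|\le C^{|\alpha|+1}|\alpha|!^s,\qquad |\partial^\alpha f|\le C^{|\alpha|+1}|\alpha|!^s\langle v\rangle^{C}.$$

Since $\delta\le\sigma/3$, we have $2/\delta\ge6/\sigma>s_0$. So case (I) is $(\ast)$ for distributions with compact support in $v$, with no other change in the hypotheses and a larger range of $s$. For example, at $\sigma=\frac12$ the threshold drops from $16$ to $2$.

Case (II) puts no further condition on $u$, and is a Gevrey counterpart of the $C^\infty$ result of [9]. It covers the whole range $s\ge2/\delta$ whenever $\kappa\le9/5$, because its threshold is then at most $4.6+1.4/\sigma<6/\sigma$. Section 2 shows that neither the uniform bound on $f$ nor the Gevrey regularity of $\omega$ can be dropped. The bounds on $a$ are the Gevrey form of the normalisation made in [7, Remark 1.1].

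Under the original hypotheses alone, large velocities are the only obstruction.

**Corollary 2.** *Let $s,a,u,f$ be as in Theorem 1, without assuming (I) or (II). Let $\chi=\chi(v)\in G^s(\mathbb R^n)$ have compact support. Then $\chi u\in G^s(\Omega)$ if and only if $P((1-\chi)u)\in G^s(\Omega)$.*

We do not claim that these indices are optimal, and we do not treat the semilinear companion result [7, Theorem 1.2].

### The method

Dividing by $a$ turns $P$ into a real vector field plus a Fourier multiplier. A frequency weight then has to be commuted only with a vector field.

Fix a large frequency $\lambda$ and let $N=\varepsilon\lambda^{1/s}$. We multiply $u$ by a weight of size $e^N$ near the given point, and use a norm that gives frequency $\lambda$ another factor $e^N$. One energy estimate bounds the result by about $e^{3N/2}$. Hence the part of $u$ at frequency $\lambda$ is about $e^{-N/2}$ near the point, which is Gevrey regularity. There is no induction, no mollification and no preliminary $C^\infty$ theorem.

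Several ideas are borrowed. Exponential weights go back to Agmon [1]. Albano, Bove and Chinni [2] combine them with subelliptic estimates, through the FBI transform, for sums of squares. Truncated Gevrey multipliers are used in kinetic theory in [10]. Lemma 4 is a form of Bouchut's transfer of regularity [4], proved with a bounded multiplier in the spirit of [8]. What is new here is the counterexamples, the corrected theorem, and its one-step proof.

## 2. Why the statement must be corrected

In both examples $a=1$ and $s>1$ is arbitrary.

**Example 1: $(\ast)$ fails for every $\sigma$ and $\omega$.** The mechanism is the known loss of time regularity for nonlocal parabolic equations [5].

Take $0\ne\theta\in G^s(\mathbb R^n)$ with compact support. Then $A\theta$ does not have compact support. Otherwise $p\hat\theta$ would be entire and equal to $|\eta|^2\hat\theta$ near $0$, hence everywhere. This would force $\hat\theta=0$ for $|\eta|\ge2$, and so $\theta=0$. We can therefore choose $|v_k|\to\infty$ with $\theta(v_k)=0\ne A\theta(v_k)$.

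The functions $U_\ell=(i\ell+A)^{-1}\theta$, $\ell\ge1$, are bounded in $\mathcal S(\mathbb R^n)$. Uniformly in $v$,
$$U_\ell=(i\ell)^{-1}\theta+\ell^{-2}A\theta+O(\ell^{-3}).$$
Choose increasing integers $\ell_k\ge2^k+|v_k|$ with $|U_{\ell_k}(v_k)|\ge\ell_k^{-3}$, and put
$$u=\sum_k\ell_k^{-\log\ell_k}e^{i\ell_kt}\,U_{\ell_k}(v+v_k),\qquad\text{so that}\qquad Pu=\sum_k\ell_k^{-\log\ell_k}e^{i\ell_kt}\,\theta(v+v_k).$$
The function $u$ is smooth, and all its derivatives decay rapidly in $v$. The second sum is locally finite, so $Pu\in G^s(\mathbb R^d)$.

However, the $\ell_k$-th Fourier coefficient of the periodic function $u(\cdot,0,0)$ has modulus at least $\ell_k^{-3-\log\ell_k}$. For a $G^s$ function it would be $O(\exp(-c\ell_k^{1/s}))$. Thus $u\notin G^s$.

The gap in [7] is in Step 1 of the proof of Lemma 4.5 (see also Remark 3.1 there), where a velocity cutoff is inserted to the right of a nonlocal commutator. The omitted term involves derivatives of $u$ at distant velocities, which the induction does not control.

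**Example 2: $\omega$ must be Gevrey, even if $f=0$.** The function
$$u=\exp\Big(-i(x_1-tv_1)-\int_0^tp(t'e_1)\,dt'\Big)$$
is bounded for bounded $t$ and satisfies $Pu=0$. If $u\in G^s$, then $t\mapsto p(te_1)$ is $G^s$. Hence so is $\omega(te_1)=(t-\sqrt{p(te_1)})/(t-t^\sigma)$ on $1<t<2$. A smooth $\omega$ need not have this property.

## 3. Two lemmas on $A$ and $X$

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb R^d)$. Put $J=\langle D_v\rangle^\sigma$ and $S_hw(y,v)=w(y,v-h)$. Note that $p\ge0$ and that $1+p$ is comparable to $\langle\eta\rangle^{2\sigma}$.

We use three textbook facts about Gevrey classes of index $s>1$; see [12, Chapter 1].

* **(G1)** There are $G^s$ cutoff functions. Gevrey bounds are preserved, with controlled constants, by derivatives, by products, and by reciprocals of functions bounded away from zero.
* **(G2)** For fixed $B,l_0$ and all $t\ge1$, we have $\inf_{l\ge l_0}B^l\,l!^s\,t^{-l}\le Ce^{-ct^{1/s}}$.
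* **(G3)** If $\|\partial^\alpha g\|\le B^{|\alpha|}|\alpha|!^s$ for all $\alpha$, then $\|e^{c|D|^{1/s}}g\|\le C$, where $c,C>0$ depend only on $B,s,d$. Conversely, if $e^{c|D|^{1/s}}g\in L^2$ for some $c>0$, then $g\in G^s$.

**Lemma 3.** *We have $A=A_0+\int S_h\,d\nu(h)$, where*
$$A_0=c_0\int_{|h|\le1}(2-S_h-S_{-h})\,\frac{dh}{|h|^{n+2\sigma}}$$
*and $\nu$ is a finite complex measure. If $\omega\in G^\kappa$, then $\int e^{c|h|^{1/\kappa}}d|\nu|(h)<\infty$ for some $c>0$.*

*Proof.* By rotation and scaling, the same integral over all of $\mathbb R^n$ equals $|D_v|^{2\sigma}$ for a suitable $c_0$. The function $p-|\eta|^{2\sigma}$ is bounded with compact support. So the convolution kernel $\nu$ of $A-A_0$ is a multiple of the Dirac mass plus a bounded function.

On $|h|>1$, the kernel $\nu$ agrees with that of $A$. Hence $|h^\alpha\nu(h)|\le C\|\partial^\alpha p\|_{L^1}$ there, and this is finite for $|\alpha|\ge n+2$. Thus $\nu$ is finite.

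If $\omega\in G^\kappa$, these $L^1$ norms are at most $C^{|\alpha|}|\alpha|!^\kappa$. Indeed $p\in G^\kappa$, and for $|\eta|>2$ analyticity and homogeneity give $|\partial^\alpha p|\le C^{|\alpha|}|\alpha|!\,|\eta|^{2\sigma-|\alpha|}$. Now apply (G2). ∎

Let $Q^+$ and $Q^-$ be the Fourier projections onto $\{|\zeta|\ge\lambda/2\}$ and $\{|\zeta|<\lambda/2\}$.

**Lemma 4.** *Let $\lambda,R\ge1$ and $\Lambda=(\lambda/R)^{1/s_0}$. If $V\in H^1(\mathbb R^d)$ vanishes for $|v|>3R$, then*
$$\Lambda\|Q^+V\|^2\le C\|JV\|^2+C\sup_{|q|\le1}|(XV,q(D)V)|,$$
*where $C$ is an absolute constant.*

*Proof.* Define $\mu$ by $\mu^{1+2\sigma}=\lambda/(16R)$, so that $\Lambda\le16\mu^{2\sigma}$. The claim is trivial if $\mu<1$. Otherwise $\{|\zeta|\ge\lambda/2\}$ is covered by the sets
$$\Gamma_1=\{|\eta|\ge\mu\},\quad \Gamma_2=\{|\eta|\le\mu,\ |\xi|\ge\mu^{1+2\sigma}\},\quad \Gamma_3=\{|\xi|\le\mu^{1+2\sigma},\ |\tau|\ge\lambda/4\}.$$
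It suffices to bound $\mu^{2\sigma}\int_{\Gamma_j}|\hat V|^2$ for each $j$. For $j=1$ this is at most $\|JV\|^2$.

For $j=2$ take $q=\frac2\pi\arctan\frac{\xi\cdot\eta}{\mu|\xi|}$. Then $\xi\cdot\nabla_\eta q\ge0$ everywhere, and $\xi\cdot\nabla_\eta q\ge|\xi|/(\pi\mu)$ for $|\eta|\le\mu$. Since $\widehat{XV}=(i\tau-\xi\cdot\nabla_\eta)\hat V$, integration by parts in $\eta$ gives
$$\operatorname{Re}(XV,q(D)V)=\frac12\int(\xi\cdot\nabla_\eta q)|\hat V|^2\ge\frac{\mu^{2\sigma}}{2\pi}\int_{\Gamma_2}|\hat V|^2 .$$

For $j=3$ take $q=i\operatorname{sgn}(\tau)\mathbf 1_{\Gamma_3}$, which does not depend on $\eta$. On $\Gamma_3$, for $|v|\le3R$, we have $\operatorname{sgn}(\tau)(\tau+v\cdot\xi)\ge\lambda/16\ge\mu^{2\sigma}$. Plancherel's theorem in $y$ alone gives $(XV,q(D)V)\ge\mu^{2\sigma}\int_{\Gamma_3}|\hat V|^2$. ∎

## 4. The weights

Assume the hypotheses of Theorem 1. Fix $(y_0,v_0)\in\Omega$ and $\rho>0$ with $K=\{|y-y_0|\le6\rho\}\subset Y$. Fix $\gamma\in G^s$, equal to $1$ near $(y_0,v_0)$, with compact support in $\{|y-y_0|<\rho\}\times\mathbb R^n$. We shall show that $\gamma u\in G^s$.

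**Parameters.** From now on $\varepsilon>0$ is small and $\lambda\ge\lambda_0(\varepsilon)$ is large. The constants $c,C>0$ depend on neither.

In case (I), fix $R\ge1$ such that $|v|<R$ on $\operatorname{supp}u\cap(K\times\mathbb R^n)$. In case (II), let $R=\lambda^{\kappa/s}$. In both cases put
$$N=\varepsilon\lambda^{1/s},\qquad\Lambda=(\lambda/R)^{1/s_0}.$$
As $\lambda\to\infty$ we have $N,\Lambda\to\infty$ and $N/\lambda\to0$. The lower bounds on $s$ in Theorem 1 give
$$RN\le C\varepsilon\Lambda. \tag{1}$$

**The spatial weight.** Take $\vartheta\in G^s(\mathbb R)$ with $0\le\vartheta\le1$, equal to $1$ on $[-1,1]$ and supported in $(-\frac32,\frac32)$. For $j=0,1,2$ put
$$\phi_j=\vartheta\Big(\frac{|y-y_0|}{2^j\rho}\Big),\qquad\chi_j=\phi_j\,\vartheta\Big(\frac{|v|}{2^jR}\Big).$$
Then $\chi_{j+1}=1$ near $\operatorname{supp}\chi_j$. Since $\phi_2u$ is tempered, we can fix an integer $r\ge2$ with $\langle v\rangle^{-r}\phi_2u\in H^{2-r}$. The spatial weight is $e^\psi$, where
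$$\psi=N\phi_0\ \text{ in case (I)},\qquad\psi=N\chi_0\ \text{ in case (II)}.$$

Set
$$L=a^{-1}P=a^{-1}X+A,\qquad Z=\chi_1a^{-1}X=\sum_iZ_i\partial_i,\qquad\|\theta\|_G=\sup_\alpha\frac{\|\partial^\alpha\theta\|_\infty}{B^{|\alpha|}|\alpha|!^s}.$$
By (G1), and since $|v|\le3R$ on $\operatorname{supp}\chi_1$, we can fix $B$, independent of $\varepsilon$ and $\lambda$, such that
$$\|\gamma\|_G+\|\phi_0\|_G\le C,\qquad\|\partial_v^\beta\chi_j\|_G\le CR^{-|\beta|}\ \ (|\beta|\le2),\qquad\|Z_i\|_G\le CR,\qquad\|Z\psi\|_G\le CRN. \tag{2}$$

**The frequency weight.** Let $\langle k\rangle_\lambda=\max(\lambda,|k|)$ and
$$m(k)=e^{N\min(1,|k|/\lambda)}\,\big(\lambda/\langle k\rangle_\lambda\big)^r .$$
For $k\in\mathbb Z^d$ let $\Pi_k$ be the Fourier projection onto the cube $k+[-\frac12,\frac12)^d$. Define
$$M=\sum_{k\in\mathbb Z^d}m(k)\Pi_k,\qquad\|w\|_m=\|Mw\|.$$
The operator $M$ commutes with $A$, $J$, $S_h$ and $\partial_i$, and maps $H^{2-r}$ into $H^2$. For fixed $\lambda$, the norm $\|\cdot\|_m$ is equivalent to that of $H^{-r}$. This is why no regularisation will be needed.

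The definition of $m$ and the inequality $N\min(1,|k|/\lambda)\le\varepsilon|k|^{1/s}$ give
$$\|w\|_m\le C\lambda^re^N\|w\|_{H^{-r}},\qquad\|Q^-w\|_m\le C\lambda^re^{N/2}\|w\|_{H^{-r}}, \tag{3}$$
$$c\,e^N\|\mathbf 1_{\lambda\le|D|\le2\lambda}\,w\|\le\|w\|_m\le C\|e^{\varepsilon|D|^{1/s}}w\|. \tag{4}$$

Write $\|\theta\|_{\rm op}$ for the operator norm of multiplication by $\theta$ with respect to $\|\cdot\|_m$.

**Lemma 5.** *If $\|\theta\|_G<\infty$, then for $w\in H^{1-r}$,*
$$\|[M,\theta]w\|\le C\frac N\lambda\|\theta\|_G\|w\|_m,\qquad\|[M,\theta]\partial_iw\|\le CN\|\theta\|_G\|w\|_m .$$
*In particular, $\|\theta\|_{\rm op}\le\|\theta\|_\infty+C\frac N\lambda\|\theta\|_G\le C\|\theta\|_G$.*

*Proof.* For $j,k\in\mathbb R^d$ we have $\langle k\rangle_\lambda\le(1+|j|)\langle k+j\rangle_\lambda$. As $\min(1,|\cdot|/\lambda)$ is subadditive, it follows that
$$m(k+j)\le(1+|j|)^re^{\varepsilon|j|^{1/s}}m(k).$$
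Also $|\nabla m(k)|\le Nm(k)/\langle k\rangle_\lambda$, because $N\ge r$. Integrating along the segment from $k$ to $k+j$ gives
$$|m(k+j)-m(k)|\le(1+|j|)^{r+2}e^{\varepsilon|j|^{1/s}}\,\frac{Nm(k)}{\langle k\rangle_\lambda}. \tag{5}$$

For $j,k\in\mathbb Z^d$ consider the operator $\theta_{jk}=\Pi_{k+j}\theta\,\Pi_k$ on $L^2$. Let $j_*$ be a component of $j$ of largest modulus. Let $k_*$ and $D_*$ be the corresponding components of $k$ and of $D=-i\nabla$. Then
$$(D_*\theta)_{jk}=D_*\theta_{jk}-\theta_{jk}D_* .$$
On the range of $\Pi_k$ we have $\|D_*-k_*\|\le\frac12$, and likewise for $k+j$. Therefore $\|(D_*\theta)_{jk}\|\ge(|j_*|-1)\|\theta_{jk}\|$. For $|j_*|\ge2$, repeating this $l$ times gives
$$(|j_*|-1)^l\|\theta_{jk}\|\le\|D_*^l\theta\|_\infty\le B^l\,l!^s\|\theta\|_G .$$
By (G2), and trivially for $|j_*|\le1$,
$$\|\theta_{jk}\|\le Ce^{-c|j|^{1/s}}\|\theta\|_G. \tag{6}$$

Now $[M,\theta]=\sum_j\sum_k(m(k+j)-m(k))\,\theta_{jk}$, and for fixed $j$ the terms have orthogonal ranges. For $\varepsilon\le c/2$, the product of the bounds (5) and (6) is summable in $j$. Hence
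$$\|[M,\theta]w\|\le CN\|\theta\|_G\Big(\sum_k\frac{m(k)^2}{\langle k\rangle_\lambda^2}\|\Pi_kw\|^2\Big)^{1/2}\qquad(w\in H^{-r}).$$
Both claims follow, since $\langle k\rangle_\lambda\ge\lambda$ and $\|\Pi_k\partial_iw\|\le2\langle k\rangle_\lambda\|\Pi_kw\|$. ∎

Operator norms are submultiplicative. So Lemma 5 and the exponential series give
$$\|e^\psi\|_{\rm op}\le e^{\|\psi\|_{\rm op}}\le e^{N(1+CN/\lambda)}\le e^{3N/2}. \tag{7}$$

In case (I), $e^\psi$ commutes with $A$. The next lemma replaces this fact in case (II).

**Lemma 6.** *In case (II), the operator $T=A-e^\psi Ae^{-\psi}$ satisfies $\|Tw\|_m\le C\|Jw\|_m$ for $w\in H^{2-r}$.*

*Proof.* Put $E_h=e^{\psi-S_h\psi}-1$. By Lemma 3,
$$Tw=c_0\int_{|h|\le1}(E_hS_hw+E_{-h}S_{-h}w)\frac{dh}{|h|^{n+2\sigma}}-\int E_hS_hw\,d\nu(h).$$
Since $N=\varepsilon R^{1/\kappa}$, Lemma 5 and (2) give
$$\|\psi-S_h\psi\|_{\rm op}\le CN\min(1,|h|/R)\le C\varepsilon\min(|h|,|h|^{1/\kappa}),\qquad\|2\psi-S_h\psi-S_{-h}\psi\|_{\rm op}\le C|h|^2 .$$
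Thus $\|E_h\|_{\rm op}\le e^{C\varepsilon|h|^{1/\kappa}}$. For small $\varepsilon$, Lemma 3 bounds the second integral by $C\|w\|_m$.

For $|h|\le1$ the exponential series gives $\|E_h\|_{\rm op}\le C|h|$ and $\|E_h+E_{-h}\|_{\rm op}\le C|h|^2$. Also $\|(S_h-1)w\|_m\le2|h|^\sigma\|Jw\|_m$. The numerator in the first integral equals
$$E_h(S_h-1)w+E_{-h}(S_{-h}-1)w+(E_h+E_{-h})w,$$
so its norm is at most $C|h|^{1+\sigma}\|Jw\|_m$. The integral converges because $1+\sigma>2\sigma$. ∎

## 5. The energy estimate

**Proposition 7.** *If $w\in H^{2-r}$ is supported in $\operatorname{supp}\chi_0$, then*
$$\Lambda\|w\|_m^2+\|Jw\|_m^2\le C\big(\|Lw\|_m\|w\|_m+RN\|w\|_m^2+\Lambda\|Q^-w\|_m^2\big).$$

*Proof.* Put $U=Mw\in H^2$ and $\mathcal E=\|Lw\|_m\|U\|+RN\|U\|^2$. Since $Lw=(Z+A)w$, we have
$$F:=(Z+A)U=MLw-\sum_i[M,Z_i]\partial_iw .$$
By Lemma 5 and (2), $\|F\|\,\|U\|\le C\mathcal E$. The vector field $Z$ is real and its divergence is $O(R)$. Taking the real part of $(F,U)$ therefore gives
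$$\|JU\|^2\le C(AU,U)+C\|U\|^2\le C\mathcal E. \tag{8}$$

Next let $V=\chi_1U$. Then
$$XV=\chi_2a\,(F-AU)+(X\chi_1)U,\qquad|X\chi_1|\le CR.$$
The functions $\chi_1$ and $\chi_2a$ and their gradients are uniformly bounded. By interpolation between $L^2$ and $L^2_yH^1_v$, multiplication by them is uniformly bounded for the norm $\|J\cdot\|$. Hence $\|JV\|\le C\|JU\|$, and for $|q|\le1$,
$$|(XV,q(D)V)|\le C\|F\|\,\|U\|+C\|JU\|\,\|J(\chi_2a\,q(D)V)\|+CR\|U\|^2\le C\mathcal E .$$
Lemma 4 now gives $\Lambda\|Q^+V\|^2\le C\mathcal E$.

Finally, $\chi_1w=w$ implies $U-V=[M,\chi_1]w$. By Lemma 5, $\|U-V\|\le\frac12\|U\|$ for large $\lambda$. So $\|U\|\le2\|Q^-U\|+2\|Q^+V\|$, and therefore $\Lambda\|U\|^2\le C\Lambda\|Q^-U\|^2+C\mathcal E$. Adding (8) completes the proof. ∎

## 6. Proof of Theorem 1

We apply Proposition 7 to
$$w=(e^\psi-1)u_0,\qquad u_0=\chi_2u .$$
In both cases $w\in H^{2-r}$ is supported in $\operatorname{supp}\chi_0$. By the choice of $r$, we have $\|u_0\|_{H^{2-r}}\le CR^r\le\lambda^C$. The derivatives of $e^\psi$ up to order $r$ are at most $\lambda^Ce^N$, so $\|w\|_{H^{-r}}\le\lambda^Ce^N$. Thus (3) gives
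$$\|u_0\|_m\le\|Ju_0\|_m\le\lambda^Ce^N,\qquad\|Q^-w\|_m\le\lambda^Ce^{3N/2}. \tag{9}$$

**Step 1: the source.** Let $u_1=(\phi_2-\chi_2)u$. Since $A$ commutes with $\phi_2$,
$$g:=\chi_1Lu_0=\chi_1f/a-\chi_1Au_1 .$$
We claim that $\|g\|_m\le\lambda^C$.

The hypotheses and (G1) give $\|\partial^\alpha(\chi_1f/a)\|\le\lambda^CC^{|\alpha|}|\alpha|!^s$. By (G3) and (4), $\|\chi_1f/a\|_m\le\lambda^C$ for small $\varepsilon$. In case (I) we have $u_1=0$, and the claim is proved.

In case (II), $u_1$ vanishes for $|v|<4R$, while $\chi_1$ is supported in $|v|<3R$. So only shifts with $|h|\ge R$ contribute to $\chi_1Au_1$ in Lemma 3. For these, $\|\chi_1S_hu_1\|_{H^{-r}}\le C|h|^r$ by the choice of $r$. By (3) and Lemma 3,
$$\|\chi_1Au_1\|_m\le C\lambda^re^N\int_{|h|\ge R}|h|^r\,d|\nu|\le C\lambda^re^{N-cR^{1/\kappa}}.$$
Since $N=\varepsilon R^{1/\kappa}$, this is at most $C\lambda^r$ for small $\varepsilon$. The claim follows.

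**Step 2: the equation for $w$.** We have $Lw=(e^\psi-1)Lu_0+[L,e^\psi]u_0$ and $e^\psi u_0=w+u_0$. Therefore
$$Lw=(e^\psi-1)g+(Z\psi)(w+u_0)+\mathcal R,\qquad
\mathcal R=\begin{cases}(1-\chi_1)Aw&\text{in case (I)},\\ T(w+u_0)&\text{in case (II)}.\end{cases}$$
Indeed, in case (I) the first two terms add up to $\chi_1Lw$, because $[A,e^\psi]=0$. In case (II) we use that $\chi_1=1$ near $\operatorname{supp}\psi$ and that $[A,e^\psi]=Te^\psi$.

In case (I), $A_0w$ is supported in $\operatorname{supp}\phi_0\times\{|v|<R+1\}$, where $\chi_1=1$. So $\mathcal R=(1-\chi_1)\int S_hw\,d\nu$, and $\|\mathcal R\|_m\le C\|w\|_m$. In case (II), Lemma 6 gives $\|\mathcal R\|_m\le C\|Jw\|_m+C\|Ju_0\|_m$.

Combining these bounds with Step 1, Lemma 5, (2), (7) and (9), we get in both cases
$$\|Lw\|_m\le CRN\|w\|_m+C\|Jw\|_m+\lambda^Ce^{3N/2}. \tag{10}$$

**Step 3: absorption.** Insert (9) and (10) into Proposition 7, and use (1) and Young's inequality. This gives
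$$\Lambda\|w\|_m^2+\|Jw\|_m^2\le(C\varepsilon\Lambda+C)\|w\|_m^2+\|Jw\|_m^2+\lambda^Ce^{3N}.$$
All terms are finite. Now fix $\varepsilon$ small enough for the preceding arguments and so that $C\varepsilon\le\frac14$. Since $\Lambda\to\infty$, for all large $\lambda$ we obtain
$$\|w\|_m\le\lambda^Ce^{3N/2}.$$

For large $\lambda$ we have $\psi=N$ near $\operatorname{supp}\gamma$, so $\gamma w=(e^N-1)\gamma u$. By (4) and Lemma 5,
$$\|\mathbf 1_{\lambda\le|D|\le2\lambda}\,\gamma u\|\le Ce^{-2N}\|\gamma w\|_m\le\lambda^Ce^{-N/2}=\lambda^Ce^{-\varepsilon\lambda^{1/s}/2}.$$
Summing over dyadic $\lambda$ gives $e^{(\varepsilon/8)|D|^{1/s}}\gamma u\in L^2$. By (G3), $\gamma u\in G^s$. Since $(y_0,v_0)$ was arbitrary, Theorem 1 is proved. ∎

**Proof of Corollary 2.** We have $P(\chi u)=f-P((1-\chi)u)$. If the last term is $G^s$, then case (I) applies to $\chi u$. Conversely, suppose that $\chi u\in G^s$. Since $A$ commutes with cutoffs in $y$, (G3) gives $A(\chi u)\in G^s$. Hence $P(\chi u)$ and $P((1-\chi)u)$ are $G^s$. ∎
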